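\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
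\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\cCAlg}{\mathrm{cCAlg}}

\title{Integral Algebraic Hopf Invariants for Arbitrary Connected Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wierstra attached to a map from a finite simply-connected complex to a simply-connected space a gauge class of Maurer--Cartan elements, which determines the map up to rational homotopy. We construct such an invariant $mc_\infty(f)$ over the integers and prove that it determines $f$ up to homotopy, for maps between any two connected CW-complexes. We need no localization, no finiteness condition and no condition on the fundamental groups.

The proof rests on a computation of the space of group-like elements in the $E_\infty$-coalgebra of integral chains on an arbitrary nilpotent space. It follows that this coalgebra determines the space, which removes the finite type hypothesis from a theorem of Mandell. We also deduce the integral conjecture of Rivera, Wierstra and Zeinalian for zig-zags of flat coalgebras.
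\end{abstract}

\tableofcontents

\section{Introduction}

Can one tell from chain-level algebra whether two maps $f,g:X\to Y$ are homotopic? The classical Hopf invariant does this for maps $S^3\to S^2$. Sinha and Walter \cite{SW} extended it to a complete rational invariant of maps out of spheres. Wierstra \cite{W1} then allowed the source to be any finite simply-connected complex, the target being simply-connected. His invariant is a point in a moduli space of Maurer--Cartan elements of a convolution algebra, and two maps have the same invariant exactly when they are rationally homotopic. It was developed further in \cite{RNW,W2}, still in characteristic zero.

Our goal is an invariant of this kind which loses no information. We write down a Maurer--Cartan equation with integer coefficients in a convolution complex. It is built from the $E_\infty$-diagonal of the source and from the shuffle and diagonal maps of the target. Applying this equivariantly to universal covers gives a moduli space $\MC(X,Y)$ of solutions modulo gauge equivalence, and a class $mc_\infty(f)\in\MC(X,Y)$ for each based map $f$. The main theorem is the following.

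\begin{theorem}\label{main}
Let $f,g:X\to Y$ be based maps between connected CW-complexes. Then $f$ and $g$ are based homotopic if and only if $mc_\infty(f)=mc_\infty(g)$. If $\pi_n(Y)$ is a rational vector space for every $n\geq 2$, then $mc_\infty:[X,Y]_*\to\MC(X,Y)$ is a bijection.
\end{theorem}

The completeness theorem of \cite{W1} corresponds to the case where $X$ is finite and simply-connected and $Y$ is simply-connected and rational.

To prove Theorem \ref{main} we determine the homotopy type of the space of Maurer--Cartan elements. Write $C(Y)$ for the $E_\infty$-coalgebra of integral chains on $Y$. The space in question is equivalent to $T(Y)=\Map_{\cCAlg}(\Z,C(Y))$, and there is a natural map $\eta:Y\to T(Y)$. Let $\widehat Y$ be the product of the $p$-completions of $Y$.

\begin{theorem}\label{points}
For nilpotent spaces $Y$, not necessarily of finite type, there is a homotopy pullback square
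\[
\xymatrix{T(Y)\ar[r]\ar[d]_{r} & \widehat Y^{S^1}\ar[d]^{ev}\\ Y\ar[r] & \widehat Y}
\]
and a homotopy $r\eta\simeq id$. Both are natural on the $\infty$-category of unbased nilpotent spaces.
\end{theorem}

For $Y$ of finite type, with naturality of $r$ in the homotopy category, this is due to Mandell \cite[Theorems A and B]{M2}, whose paper is the closest earlier work. Theorem \ref{main} needs both improvements. The universal cover of a finite complex such as $S^1\vee S^2$ is not of finite type, and $r$ has to commute coherently with deck transformations. In the introduction to \cite{M2}, Mandell suggested that coalgebras should make the finite type hypothesis unnecessary, and noted that no correct proof was known. The next corollary confirms his suggestion.

\begin{corollary}\label{mandell}
Let $X$ be a space and $Y$ a nilpotent space.
\begin{enumerate}
\item The space $\Map(X,Y)$ is a natural retract of $\Map_{\cCAlg}(C(X),C(Y))$.
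\item Every $E_\infty$-coalgebra map $C(X)\to C(Y)$ is chain homotopic to $C(f)$ for some $f:X\to Y$.
\item If $X$ is nilpotent and $C(X)\simeq C(Y)$ as $E_\infty$-coalgebras, then $X\simeq Y$.
\end{enumerate}
\end{corollary}

Rivera, Wierstra and Zeinalian \cite{RWZ} conjectured that a reduced Kan complex $X$ is determined by its simplicial coalgebra of integral chains $\Z X$ up to $\Omega$-quasi-isomorphism. Here an $\Omega$-quasi-isomorphism is a map which induces a quasi-isomorphism on Adams' cobar construction. They proved this for zig-zags of projective coalgebras when the universal covers are of finite type. We remove the finite type hypothesis and weaken projective to flat. We do not treat zig-zags through coalgebras with torsion.

\begin{corollary}\label{rwz}
Let $X$ and $Y$ be reduced Kan complexes. If $\Z X$ and $\Z Y$ are joined by a zig-zag of $\Omega$-quasi-isomorphisms of flat connected simplicial cocommutative coalgebras, then $X\simeq Y$.
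\end{corollary}

At a single prime the finite type hypothesis has already been removed. Bachmann and Burklund \cite{BB} did this for Mandell's $p$-adic theorem \cite{M1}, and Riedel \cite{Ri} proved the accompanying deformation result. We use both theorems. Maurer--Cartan models in characteristic $p$ are due to Roca i Lucio \cite{RL}, and point-set models without finiteness hypotheses to Petersen, Roca i Lucio and Yalin \cite{PRY}. These results cannot simply be combined with the rational ones. For example, every map $S^n\to K(\Q/\Z,n)$ becomes null after rationalizing the target, and also after completing it at any prime.

What is missing is the gluing of the primes with the rationals. We follow the plan of \cite{M2}: an arithmetic square, square-zero extensions at each prime, and a representability argument. The main new step is Proposition \ref{rational}, which computes the adelic corner of the square. Without finite type this corner is not obtained by extension of scalars. We handle it by allowing lax monoidal functors as coefficients, and by bounding the torsion in the homology of $K(A,n)$ independently of the rank of $A$. The use of an equivariant form of Mandell's theorem on universal covers was proposed in \cite{RZ}.

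There are also integral models for spaces which use a richer or more rigid structure than an $E_\infty$-diagonal. They use a comonad \cite{BH}, Frobenius trivializations \cite{Y} (see \cite{N} for the coalgebraic Frobenius), binomial rings \cite{Ho}, or pointed simplicial coalgebras \cite{St}. We do not use them.

\section{Conventions}

\begin{convention}
Chain complexes are over $\Z$ and are graded homologically. We write $N_*$ for normalized chains on simplicial sets. A CW-complex is replaced by its singular complex when a simplicial set is needed. Nilpotent spaces are connected.
\end{convention}

\begin{convention}
We write $\cS$ for the $\infty$-category of spaces and $\cD$ for the derived $\infty$-category of $\Z$. Limits, tensor products and natural transformations in them are meant in the $\infty$-categorical sense \cite{HA}. The functor $N_*$ with the shuffle map models the symmetric monoidal functor $C:\cS\to\cD$, which is left adjoint to $\Omega^\infty$. We write $\cCAlg$ for counital $E_\infty$-coalgebras, in $\cD$ unless a ring is indicated. The functor $C$ lifts to a functor $\cS\to\cCAlg$ with right adjoint $\Map_{\cCAlg}(\Z,-)$.
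\end{convention}

\begin{convention}\label{yoneda}
Let $G$ be a functor to $\cS$ from a full subcategory of $\cS$ containing the point. By the Yoneda lemma, the space of natural maps $Y\to G(Y)$ is $G(*)$. When $G(*)$ is contractible we denote the essentially unique such map by $\eta$.
\end{convention}

\part{Preliminaries}

\section{Bimodules and the bar construction}

Let $\cE$ be the chain Barratt--Eccles operad and $\Com$ the commutative operad, both without arity zero. By \cite{BF}, the operad $\cE$ has a diagonal $\cE\to\cE\otimes\cE$, and $N_*X$ is naturally an $\cE$-coalgebra.

\begin{definition}
A \emph{bimodule} is a symmetric sequence of complexes $M(n)$, $n\geq1$, with commuting actions of $\cE$ on the left and of $\Com$ on the right.
\end{definition}

Let $\cO$ be the coloured operad whose colours are the nonempty finite sets, and whose operations from $(S_1,\dots,S_k)$ to $S$ are the surjections $S\to S_1\sqcup\dots\sqcup S_k$. A bimodule is the same thing as an algebra over the aritywise tensor product $\cE\otimes\Z[\cO]$. In particular, every $\cO$-algebra in complexes is a bimodule. Our main example is
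\[
F_Y(S)=N_*(Y^S).
\]
A surjection acts by the shuffle map followed by the diagonal $Y^{S_1}\times\dots\times Y^{S_k}\to Y^S$. When $Y$ is a point we get the bimodule $\Com$.

If $M$ is a bimodule and $X$ a simplicial set, the diagonal of $\cE$ makes $\Hom(N_*X,M)$ a bimodule by convolution. Taking $X=\Delta^1$ gives functorial path objects. By Quillen's path object argument, bimodules therefore form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. The operad $\cE\otimes\Z[\cO]$ is also $\Sigma$-cofibrant, and it maps to $\Z[\cO]$ by a quasi-isomorphism. These are the hypotheses of Hinich's rectification theorem, which gives the following.

\begin{theorem}[{\cite[Theorem 4.1.1]{Hi}}]\label{hinich}
The $\infty$-category underlying the model category of bimodules is equivalent to $\mathrm{Alg}_{\cO}(\cD)$. The equivalence sends a strict $\cO$-algebra in cofibrant complexes to the algebra it defines in $\cD$.
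\end{theorem}

Let $\cK=B_{op}\cE$ be the operadic bar construction. Then $\cK(1)=\Z$, and $\cK(n)$ is a nonnegatively graded complex of free $\Z\Sigma_n$-modules, spanned by trees with vertices labelled by $\cE$. The two-sided bar construction
\[
Q=\cE\circ\cK\circ\Com
\]
comes with a quasi-isomorphism $Q\to\Com$ \cite[Section 4]{Fr}. As a graded bimodule, $Q$ is free on $\cK$. On generators its differential is $d_\cK+\theta$. The term $\theta$ either removes the root vertex of a tree and lets it act on the left, or removes a top vertex and lets it act on the right through $\cE\to\Com$. Thus $\theta$ maps $\cK(n)$ into the sub-bimodule $Q_{<n}$ generated by the $\cK(m)$ with $m<n$. It follows that each $Q_{<n}\to Q$ is a cofibration, and in particular $Q$ is cofibrant.

\section{Completions and coalgebras in characteristic $p$}\label{seccompl}

For $M\in\cD$ put $\widehat M=\prod_p\lim_n M\otimes\Z/p^n$. This functor is exact and lax symmetric monoidal, and it preserves connective objects. For every $M$ the arithmetic square gives an equivalence
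\begin{equation}\label{arith}
M\simeq (M\otimes\Q)\times_{\widehat M\otimes\Q}\widehat M .
\end{equation}

We use the following facts about a nilpotent space $Y$; see \cite{BK,MP}. The space $\widehat Y$ is nilpotent, and $Y\to\widehat Y$ is localization at the maps which are mod $p$ homology equivalences for all $p$. We call $Y$ \emph{complete} if this map is an equivalence. For $M=A[n]$ with $n\geq1$, the completion of $K(A,n)=\Omega^\infty M$ is $\Omega^\infty\widehat M$. Finally, $Y$ is the limit of a tower which starts with $Y_0=*$ and is built from fibre sequences
\begin{equation}\label{postnikov}
Y_{i+1}\to Y_i\to K(A_i,n_i),\qquad n_i\geq2,\quad n_i\to\infty .
\end{equation}
Completion preserves these fibre sequences and this limit.

The two results on coalgebras that we need are as follows.

\begin{theorem}[{\cite[Theorem 1.2]{BB}}]\label{bb}
The functor $Y\mapsto\overline\F_p\otimes C(Y)$ from $p$-complete nilpotent spaces to $\cCAlg_{\overline\F_p}$ is fully faithful.
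\end{theorem}

\begin{theorem}[{\cite[Theorem C]{Ri}}]\label{riedel}
For a connected space $Y$ the coalgebra $\F_p\otimes C(Y)$ is formally \'etale. That is, let $R=\F_p\oplus M$ be a split square-zero extension with $M$ connective, and let $D$ be a connective coalgebra over $\F_p$. Then base change is an equivalence
\[
\Map_{\cCAlg_{\F_p}}(D,\F_p\otimes C(Y))\to\Map_{\cCAlg_R}(R\otimes_{\F_p}D,R\otimes C(Y)).
\]
\end{theorem}

\part{Integral algebraic Hopf invariants}

\section{A Maurer--Cartan equation on $\Hom(N_*X,L(Y))$}

For a simplicial set $Y$ put
\[
L(Y)=\prod_{n\geq1}L_n(Y),\qquad L_n(Y)=\Hom_{\Sigma_n}(\cK(n),N_*(Y^n)).
\]
This is an integral variant of the complete cobar construction used in \cite{RL}, with chains on cartesian powers in place of tensor powers. A degree zero element $\tau=(\tau_n)$ of $\Hom(N_*X,L(Y))$ is a map of graded symmetric sequences $\cK\to\Hom(N_*X,F_Y)$. It extends uniquely to a map of graded bimodules $\bar\tau:Q\to\Hom(N_*X,F_Y)$.

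\begin{definition}
We call $\tau$ a \emph{Maurer--Cartan element} if $\tau_1:N_*X\to N_*Y$ preserves the augmentations and
\begin{equation}\label{mceq}
\partial\tau_n=\bar\tau\circ\theta|_{\cK(n)}\qquad\text{for all }n\geq1,
\end{equation}
where $\partial$ is the differential of the Hom complex. The Maurer--Cartan elements for $X=\Delta^\bullet$ form a simplicial set $MC_\bullet(Y)$.
\end{definition}

Equation \eqref{mceq} says that $\bar\tau$ is a chain map. Its right side is a polynomial expression in $\tau_1,\dots,\tau_{n-1}$ with integer coefficients. For $k\geq2$ the part of degree $k$ takes the place of the term $\frac1{k!}l_k(\tau,\dots,\tau)$ in \cite{W1}. The first equation says that $\tau_1$ is a chain map. The second says that $\tau_2$ is an equivariant homotopy making $\tau_1$ compatible with the cup-$i$ coproducts.

The functor $X\mapsto\Hom(N_*X,F_Y)$ takes colimits to limits. So the Maurer--Cartan elements of $\Hom(N_*X,L(Y))$ correspond naturally to the simplicial maps $X\to MC_\bullet(Y)$.

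\begin{proposition}\label{compare}
The simplicial set $MC_\bullet(Y)$ is a Kan complex, and there is a natural equivalence $MC_\bullet(Y)\simeq T(Y)$.
\end{proposition}

\begin{proof}
The simplicial bimodule $\Hom(N_*\Delta^\bullet,F_Y)$ has surjective matching maps, and its structure maps are quasi-isomorphisms. It is thus a simplicial resolution of $F_Y$, functorial in $Y$. Since $Q$ is cofibrant, the solutions of \eqref{mceq} form a Kan complex which computes the derived mapping space from $\Com$ to $F_Y$ \cite{DK}. By Theorem \ref{hinich} this is the space of $\cO$-algebra maps in $\cD$ from the constant algebra $\Z$ to $S\mapsto C(Y)^{\otimes S}$.

Let $\mathrm{Surj}$ be the category of finite sets and surjections, with disjoint union. It is the symmetric monoidal envelope of the nonunital commutative operad. So non-counital $E_\infty$-coalgebras are the symmetric monoidal functors $\mathrm{Surj}^{op}\to\cD$, and they form a full subcategory of the lax ones. The operad $\cO$ is the full suboperad of $\mathrm{Surj}^{op}$ on the nonempty sets, and the only operation from colours of $\cO$ to $\emptyset$ is the nullary one. Operadic left Kan extension \cite[Section 3.1.3]{HA} therefore identifies $\mathrm{Alg}_\cO(\cD)$ with the full subcategory of lax functors $F$ for which $\Z\to F(\emptyset)$ is an equivalence.

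Our mapping space is consequently the space of non-counital coalgebra maps $\Z\to C(Y)$. By \cite[Section 5.4.4]{HA}, applied to $\cD^{op}$, the space $T(Y)$ is the union of the components on which the counit is preserved up to homotopy. This is the augmentation condition on $\tau_1$.
\end{proof}

\begin{proposition}\label{universal}
There are Maurer--Cartan elements $\tau^Y\in\Hom(N_*Y,L(Y))$, natural in $Y$, with $\tau^Y_1=id$. The corresponding natural map $Y\to MC_\bullet(Y)\simeq T(Y)$ is $\eta$.
\end{proposition}

\begin{proof}
Let $\mathcal Z(n)$ be the complex of natural transformations $N_*Y\to N_*(Y^n)$. Convolution makes $\mathcal Z$ a bimodule. The complex $\mathcal Z(n)$ is the product totalization of the cosimplicial complex $N_*((\Delta^\bullet)^n)$, and each $(\Delta^m)^n$ is contractible. So evaluation at the point is a surjective quasi-isomorphism $\mathcal Z\to\Com$. We can therefore lift $Q\to\Com$ to $\mathcal Z$, starting by sending the generator of $\cK(1)$ to the identity. The lift is the family $\tau^Y$.

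Both $Y$ and $T(Y)$ invert weak equivalences. The resulting transformation therefore descends from simplicial sets to their localization $\cS$. As $T(*)$ is contractible, it is $\eta$ by Convention \ref{yoneda}.
\end{proof}

We fix such a family for the rest of the paper.

\section{Integral algebraic Hopf invariants}

Let $X$ be a connected based simplicial set and $Y$ a connected based Kan complex. Let $(\tilde X,\tilde x_0)$ and $(\tilde Y,\tilde y_0)$ be their based universal covers, and put $\Gamma=\pi_1(X)$. A homomorphism $\rho:\Gamma\to\pi_1(Y)$ makes $\Gamma$ act on $\tilde Y$, and hence on $L(\tilde Y)$.

\begin{definition}
A \emph{based Maurer--Cartan element of type $\rho$} is a Maurer--Cartan element which lies in $\Hom_\Gamma(N_*\tilde X,L(\tilde Y))$ and sends $\tilde x_0$ to $\tau^{\tilde Y}(\tilde y_0)$. Two such elements are \emph{gauge equivalent} if they are the two ends of a Maurer--Cartan element in $\Hom_\Gamma(N_*(\tilde X\times\Delta^1),L(\tilde Y))$ which vanishes on the edge $\tilde x_0\times\Delta^1$. We write $\MC_\rho(X,Y)$ for the set of gauge classes, and put
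\[
\MC(X,Y)=\coprod_\rho\MC_\rho(X,Y).
\]
\end{definition}

Gauge equivalence is equivariant based homotopy of maps $\tilde X\to MC_\bullet(\tilde Y)$. It is an equivalence relation because $\Gamma$ acts freely on $\tilde X$ and the target is a Kan complex.

\begin{definition}
Let $f:X\to Y$ be a based map with based lift $\tilde f$. Its \emph{integral algebraic Hopf invariant} is
\[
mc_\infty(f)=[\tau^{\tilde Y}\circ N_*\tilde f]\in\MC_{\pi_1(f)}(X,Y).
\]
\end{definition}

A based homotopy lifts to the universal covers, and composing the lift with $\tau^{\tilde Y}$ gives a gauge equivalence. So $mc_\infty(f)$ depends only on the based homotopy class of $f$.

\subsection{Passing to homology}

As in \cite{W1}, the invariant can be represented in a smaller complex. The argument is the usual one of Kuranishi, and it is not needed in the later sections.

Fix $\rho$, and let $\mathfrak g_n\subset\Hom_\Gamma(N_*\tilde X,L_n(\tilde Y))$ be the subcomplex of maps vanishing on $\tilde x_0$. Let $\sigma$ be the equivariant map which sends $\tilde x_0$ to $\tau^{\tilde Y}(\tilde y_0)$ and kills the nondegenerate simplices outside its orbit. For $\tau=\sigma+x$, equation \eqref{mceq} becomes a triangular system
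\[
\partial x_n=\Phi_n(x_1,\dots,x_{n-1})\quad\text{in }\mathfrak g_n .
\]
If the first $n-1$ equations hold, then $\bar\tau$ is a chain map on $Q_{<n}$, so $\Phi_n$ is a cycle.

Suppose that each $\mathfrak g_n$ has a contraction $(i,p,h)$ onto a complex $\mathfrak h_n$. This means that $i$ and $p$ are chain maps with $pi=1$ and $1-ip=\partial h+h\partial$, and that $hi$, $ph$ and $h^2$ vanish. For $a\in\prod\mathfrak h_n$ of degree zero, define $x(a)$ recursively by $x_n(a)=ia_n+h\Phi_n(x(a))$.

\begin{proposition}
The assignment $a\mapsto[\sigma+x(a)]$ maps the solutions of the system $\partial a_n=p\Phi_n(x(a))$ onto $\MC_\rho(X,Y)$.
\end{proposition}

\begin{proof}
If $a$ is a solution, then by induction $\partial x_n(a)=ip\Phi_n+\partial h\Phi_n=\Phi_n$. Conversely, if $x$ solves the original system and $hx=0$, then $x=x(px)$ and $px$ is a solution. It remains to find such an $x$ in each gauge class.

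Gauge equivalences are the solutions of the analogous system in complexes $\mathfrak g^I_n$ formed from $\tilde X\times\Delta^1$. The restriction $(e_0,e_1):\mathfrak g^I_n\to\mathfrak g_n\times\mathfrak g_n$ to the two ends is surjective, and $\ker e_0$ is acyclic. Given a solution $x$, we build a solution $w$ with $e_0w=x$ and $he_1w=0$ by induction on $n$. For any lift $w_n$ of $x_n$, the error $\partial w_n-\Phi_n(w)$ is a cycle in $\ker e_0$, so we can correct $w_n$ to make it vanish. Now choose $\zeta$ with $e_0\zeta=0$ and $e_1\zeta=he_1w_n$, and replace $w_n$ by $w_n-\partial\zeta$. Since $h\partial h=h$, this achieves $he_1w_n=0$.
\end{proof}

For example, if $X$ is simply-connected with free homology, one can take $\prod\mathfrak h_n=\Hom(\tilde H_*(X),L(\tilde Y))$.

\section{Group-like elements with coefficients}

To compute $T(Y)$ we let the coefficients vary. Let $\Fin$ be the category of finite sets, with disjoint union. Lax symmetric monoidal functors $\Fin^{op}\to\cD$ are the commutative algebras in $\Fun(\Fin^{op},\cD)$ for Day convolution \cite[Section 2.2.6]{HA}. The symmetric monoidal ones form a full subcategory equivalent to $\cCAlg$ \cite[Section 2.2.4]{HA}. Write $\uZ$ for the constant functor and $C(Y^\bullet)$ for $S\mapsto C(Y^S)$.

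\begin{definition}
For a lax symmetric monoidal functor $\Lambda:\cD\to\cD$, put
\[
T_\Lambda(Y)=\Map_{\CAlg(\Fun(\Fin^{op},\cD))}(\uZ,\Lambda C(Y^\bullet)).
\]
Evaluation at a singleton gives a natural map $u:T_\Lambda(Y)\to\Omega^\infty\Lambda C(Y)$. We write $T_R$ when $\Lambda=R\otimes-$ for an $E_\infty$-algebra $R$ over $\Z$. We write $\widehat T$ when $\Lambda M=\widehat M$, and $T_\A$ when $\Lambda M=\widehat M\otimes\Q$.
\end{definition}

Extension of scalars identifies $T_R(Y)$ with $\Map_{\cCAlg_R}(R,R\otimes C(Y))$. In particular $T_\Z=T$.

Limits of lax symmetric monoidal functors are computed objectwise. Hence a diagram of pairs $(\Lambda,Y)$ gives a limit diagram of the spaces $T_\Lambda(Y)$ whenever it gives a limit diagram of the objects $\Lambda C(Y^S)$ for each $S$. For instance, \eqref{arith} gives
\begin{equation}\label{Tarith}
T(Y)\simeq T_\Q(Y)\times_{T_\A(Y)}\widehat T(Y).
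\end{equation}
For the same reason, $\widehat T$ and $T_\A$ invert $Y\to\widehat Y$ when $Y$ is nilpotent.

\subsection{Products, fibrations and towers}

\begin{lemma}\label{products}
The functor $T_\Lambda$ preserves finite products. In particular $T_\Lambda(*)$ is contractible.
\end{lemma}

\begin{proof}
Let $\mathcal A\subset\cS$ be a small full subcategory which is closed under finite products and contains the spaces in question. The functor $Y\mapsto h^Y=C(\Map(Y,-))$ from $\mathcal A^{op}$ to $\Fun(\mathcal A,\cD)$ is symmetric monoidal for Day convolution. The monoidal structure on $\mathcal A^{op}$ is the coproduct, so this functor lifts to a functor to commutative algebras which preserves finite coproducts.

The same construction for $\Fin^{op}$ sends the singleton to $\uZ$. Left Kan extension along $Y^\bullet:\Fin^{op}\to\mathcal A$ is symmetric monoidal and sends the algebra $\uZ$ to $h^Y$. By adjunction, $T_\Lambda(Y)\simeq\Map_{\CAlg}(h^Y,\Lambda C|_{\mathcal A})$ naturally in $Y$. The lemma follows.
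\end{proof}

\begin{lemma}\label{em}
Suppose that $\Lambda$ is exact and preserves connective objects.
\begin{enumerate}
\item $T_\Lambda$ preserves fibre sequences $F\to E\to B$ in which $B$ is simply-connected.
\item If $Y$ maps to a tower $(Y_i)$ and the connectivity of $Y\to Y_i$ tends to infinity, then $T_\Lambda(Y)\simeq\lim T_\Lambda(Y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^m=E\times B^m$ be the cosimplicial cobar construction, whose totalization is $F$. For a finite set $S$, the cosimplicial space $(G^\bullet)^S$ is the cobar construction of $E^S\to B^S$. The Eilenberg--Moore theorem in homology \cite{EM,Dw} needs no finiteness hypothesis, and it gives $C(F^S)\simeq\mathrm{Tot}\,C((G^\bullet)^S)$. The fibre of $\mathrm{Tot}_m\to\mathrm{Tot}_{m-1}$ is
\[
C(E^S)\otimes\tilde C(B^S)^{\otimes m}[-m],
\]
which is $m$-connective. So the connectivity of $C(F^S)\to\mathrm{Tot}_m$ tends to infinity.

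The functor $\Lambda$ preserves connectivity and commutes with the finite limit $\mathrm{Tot}_m$. Therefore $\Lambda C(F^S)\simeq\mathrm{Tot}\,\Lambda C((G^\bullet)^S)$ for every $S$, and so $T_\Lambda(F)\simeq\mathrm{Tot}\,T_\Lambda(G^\bullet)$. By Lemma \ref{products}, $T_\Lambda(G^\bullet)$ is the cobar construction of $T_\Lambda(E)\to T_\Lambda(B)$, and its totalization is the fibre of this map. This proves (1).

For (2), the connectivity of $\Lambda C(Y^S)\to\Lambda C(Y_i^S)$ tends to infinity for each $S$. So these maps form a limit diagram.
\end{proof}

\subsection{Complete coefficients}

The next argument is Mandell's \cite{M1,M2}, with Theorems \ref{bb} and \ref{riedel} in place of their finite type versions.

\begin{proposition}\label{complete}
For nilpotent $Y$ there is a natural equivalence $\widehat T(Y)\simeq\widehat Y^{S^1}$.
\end{proposition}

\begin{proof}
We have $\widehat T(Y)=\prod_p\lim_nT_{\Z/p^n}(Y)$. The square-zero extension $\Z/p^{n+1}\to\Z/p^n$ is a pullback, in $E_\infty$-algebras over $\Z$, of the unit $\F_p\to\F_p\oplus\F_p[1]$. By Theorem \ref{riedel} this unit induces an equivalence on $T_{(-)}(Y)$. So the tower is constant, and $\widehat T(Y)\simeq\prod_pT_{\F_p}(Y)$.

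Let $Z$ be the $p$-completion of $Y$, so that $T_{\F_p}(Y)\simeq T_{\F_p}(Z)$. Let the group $\Z$ act on $\overline\F_p$ by the Frobenius. The Artin--Schreier sequence shows that $\F_p\otimes M\simeq(\overline\F_p\otimes M)^{h\Z}$ for every $M\in\cD$. Hence $T_{\F_p}(Z)\simeq T_{\overline\F_p}(Z)^{h\Z}$. The map $\eta:Z\to T_{\overline\F_p}(Z)$ is an equivalence by Theorem \ref{bb}. It factors naturally through the homotopy fixed points, so it is equivariant for the trivial action on $Z$. We conclude that $T_{\F_p}(Z)\simeq Z^{h\Z}=Z^{S^1}$, naturally in $Z$.
\end{proof}

\subsection{Rational and adelic coefficients}

The functor $M\mapsto\widehat M\otimes\Q$ does not commute with infinite sums and does not kill all torsion groups. It does kill \emph{bounded} groups, meaning those annihilated by a single positive integer. This will be enough.

\begin{lemma}\label{bounded}
Let $A$ be a free abelian group of any rank, let $n\geq2$ be even, and put $K=K(A,n)$. Let $\Delta_k:H_{nk}(K)\to(A^{\otimes k})^{\Sigma_k}$ be induced by the $k$-fold diagonal and the counit $C(K)\to A[n]$. Then $H_j(K)$ is bounded when $n\nmid j$, and $\Delta_k$ has bounded kernel and cokernel.
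\end{lemma}

\begin{proof}
Let $e_j$ be the product of the orders of the torsion subgroups of the finitely generated groups $H_i(K(\Z,n))$ with $i\leq j$. The complex $C(K(\Z,n))$ is a sum of shifted cyclic groups. Expanding its $m$-th tensor power shows that $e_j$ kills the torsion of $H_j(K(\Z^m,n))$ for every $m$. Taking the union over the finite subsets of a basis of $A$, we see that $e_j$ kills the torsion of $H_j(K)$.

Rationally, $H_*(K)$ is the symmetric algebra on the primitive classes $A=H_n(K)$. So $H_j(K)$ is torsion when $n\nmid j$, and
\[
\Delta_k(a_1\cdots a_k)=\sum_{s\in\Sigma_k}a_{s(1)}\otimes\dots\otimes a_{s(k)}.
\]
It follows that the kernel of $\Delta_k$ is torsion and that its cokernel is killed by $k!$.
\end{proof}

For $M\in\cD$, the map $u$ and the counit $C(\Omega^\infty M)\to M$ give a map
\[
\lambda:T_\Lambda(\Omega^\infty M)\to\Omega^\infty\Lambda M,
\]
natural in $M$ and $\Lambda$. When $\Lambda$ is the identity, $u\eta$ is the Hurewicz map by the Yoneda lemma, and so $\lambda\eta$ is the identity.

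\begin{proposition}\label{rational}
Suppose that $\Lambda$ is exact, preserves connective objects, and takes values in objects with rational homotopy groups. Then $\lambda$ is an equivalence for $M=A[n]$, for every abelian group $A$ and every $n\geq1$.
\end{proposition}

\begin{proof}
By Lemma \ref{em}(1), both sides of $\lambda$ preserve fibre sequences $M'\to M\to M''$ with $M''$ $2$-connective. A free resolution of $A$ exhibits $A[n]$ as the fibre of a map $A_1[n+1]\to A_0[n+1]$ with $A_0$ and $A_1$ free. Also, $A[n]$ is the fibre of $0\to A[n+1]$. We may therefore assume that $A$ is free and $n$ is even. Put $K=\Omega^\infty M$.

We first show that the diagonals and the counit give an equivalence
\begin{equation}\label{cofree}
\Lambda C(K)\to\prod_{k\geq0}\Lambda(M^{\otimes k})^{h\Sigma_k}.
\end{equation}
Choose a splitting $C(K)\simeq\bigoplus_jH_j(K)[j]$. The functor $\Lambda$ preserves this sum, because it preserves connectivity. It kills every bounded group, because some positive integer acts on the result both as zero and invertibly. By Lemma \ref{bounded}, the source of \eqref{cofree} is thus $\bigoplus_l\Lambda(H_{nl}(K)[nl])$, and $\Lambda$ inverts each $\Delta_k$.

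For $l\neq k$ the component $H_{nl}(K)[nl]\to M^{\otimes k}=A^{\otimes k}[nk]$ is zero, since it lies in an Ext group of degree $n(k-l)\notin\{0,1\}$. For $l=k$ it is $\Delta_k$ followed by the inclusion $\iota:(A^{\otimes k})^{\Sigma_k}\to A^{\otimes k}$. The norm $\nu$ satisfies $\nu\iota=k!$ and $\iota\nu=\sum_{s\in\Sigma_k}s$. So $\Lambda(\iota)$ maps homotopy groups isomorphically onto the invariants in $\pi_*\Lambda(A^{\otimes k})$. By rationality these invariants are the homotopy groups of the homotopy fixed points. This proves that \eqref{cofree} is an equivalence.

Now let $\Sigma$ be the groupoid of finite sets and $j:\Sigma\to\Fin^{op}$ the inclusion. In both $\Fun(\Fin^{op},\cD)$ and $\Fun(\Sigma,\cD)$, Day convolution is given by
\[
(F\otimes F')(S)=\bigoplus_{S=S_1\sqcup S_2}F(S_1)\otimes F'(S_2).
\]
So the restriction $j^*$ is symmetric monoidal, and its adjunction with right Kan extension $j_*$ lifts to commutative algebras.

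Let $G$ be the commutative algebra $S\mapsto\Lambda(M^{\otimes S})$ in $\Fun(\Sigma,\cD)$. The counit $C(K)\to M$ gives an algebra map $j^*\Lambda C(K^\bullet)\to G$, whose adjoint is an algebra map $\Lambda C(K^\bullet)\to j_*G$. Since $\Lambda$ preserves finite products,
\[
(j_*G)(S)=\prod_{k\geq0}\Big(\prod_{\{1,\dots,k\}\to S}\Lambda(M^{\otimes k})\Big)^{h\Sigma_k}=\prod_{k\geq0}\Lambda\big((M^S)^{\otimes k}\big)^{h\Sigma_k}.
\]
At $S$ the adjoint map is \eqref{cofree} for $M^S=A^S[n]$ and $K^S=\Omega^\infty M^S$. It is therefore an equivalence. Finally, $j^*\uZ$ is the free commutative algebra on a copy of $\Z$ placed at the singleton. Thus
\[
T_\Lambda(K)\simeq\Map_{\CAlg}(\uZ,j_*G)\simeq\Map_{\CAlg}(j^*\uZ,G)\simeq\Omega^\infty\Lambda M,
\]
and this composite is $\lambda$.
\end{proof}

\begin{corollary}\label{fracture}
For nilpotent $Y$ the following natural square is a pullback:
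\[
\xymatrix{Y\ar[r]^-{\eta}\ar[d] & T_\Q(Y)\ar[d]\\ \widehat Y\ar[r]^-{\eta} & T_\A(\widehat Y)\simeq T_\A(Y).}
\]
\end{corollary}

\begin{proof}
The square is the naturality square of $\eta:id\to T_\Q$ for the map $Y\to\widehat Y$, followed by $T_\Q(\widehat Y)\to T_\A(\widehat Y)$.

First let $Y=\Omega^\infty M$ with $M=A[n]$, and apply $\lambda$ to the right column. At the top it is an equivalence by Proposition \ref{rational}. At the bottom it is an equivalence by the same proposition, because both sides of $\lambda$ invert $M\to\widehat M$. Since $\lambda\eta$ is the canonical map, the square becomes $\Omega^\infty$ of the arithmetic square \eqref{arith}. So it is a pullback.

By Lemma \ref{em} and Section \ref{seccompl}, all four corners preserve the fibre sequences \eqref{postnikov} and the limit of the tower. The general case follows by induction on $i$ and passage to the limit.
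\end{proof}

\section{The homotopy type of the Maurer--Cartan space}

We now compare \eqref{Tarith} with Corollary \ref{fracture}. For this we must show that $\widehat T(Y)\to T_\A(Y)$ factors naturally through evaluation of loops. We keep track of the map $u$ at the same time, which gives the following sharper form of Theorem \ref{points}.

\begin{theorem}\label{sharp}
Theorem \ref{points} holds, and $r$ can be chosen so that $u:T(Y)\to\Omega^\infty C(Y)$ is naturally homotopic to $r$ followed by the Hurewicz map.
\end{theorem}

\begin{proof}
Let $U_\Lambda(Y)$ be the fibre of $\Omega^\infty\Lambda C(Y)\to\Omega^\infty\Lambda\Z$ over $1$. Then $u$ lifts to a map $T_\Lambda\to U_\Lambda$. Using the same decorations as for $T$, we have $U\simeq U_\Q\times_{U_\A}\widehat U$ by \eqref{arith}. Put
\[
P=T_\A\times_{U_\A}\widehat U,
\]
and let $\beta:\widehat T\to P$ be the canonical map. The space $P(*)$ is contractible, and $P$ inverts $Y\to\widehat Y$ for nilpotent $Y$.

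We compute $P$ on $S^1=\Omega^\infty\Z[1]$. The augmentation and the counit give $C(S^1)\simeq\Z\oplus\Z[1]$. This identifies $U_\Lambda(S^1)$ with $\Omega^\infty\Lambda(\Z[1])$, and $u$ with $\lambda$. By Proposition \ref{rational}, the map $T_\A(S^1)\to U_\A(S^1)$ is an equivalence. Hence
\[
P(\widehat{S^1})\simeq P(S^1)\simeq\widehat U(S^1)\simeq K(\widehat\Z,1),
\]
and this space is connected.

Restrict to the $\infty$-category of complete nilpotent spaces $Z$. By Proposition \ref{complete}, the functor $\widehat T(Z)\simeq Z^{S^1}\simeq\Map(\widehat{S^1},Z)$ is corepresentable there. By the Yoneda lemma, the space of natural transformations $\widehat T\to P$ is $P(\widehat{S^1})$, so any two of them are homotopic. In particular $\beta\simeq\eta\circ ev$. Fix such a homotopy and precompose with the completion functor. For all nilpotent $Y$ we obtain a natural factorization of $\beta$ as
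\[
\widehat T(Y)\simeq\widehat Y^{S^1}\xrightarrow{\ ev\ }\widehat Y\xrightarrow{\ \eta\ }P(\widehat Y)\simeq P(Y).
\]

Regard this as a diagram over $T_\A(Y)$ by means of the projection from $P(Y)$. By Convention \ref{yoneda}, the resulting map $\widehat Y\to T_\A(Y)$ is the one in Corollary \ref{fracture}. Now pull the diagram back along $T_\Q(Y)\to T_\A(Y)$. By \eqref{Tarith} and Corollary \ref{fracture}, we get natural maps
\[
T(Y)\xrightarrow{\ r\ }Y\longrightarrow T_\Q(Y)\times_{T_\A(Y)}P(Y),
\]
where $r$ is the base change of $ev$ along $Y\to\widehat Y$. This is the square of Theorem \ref{points}. The composite $r\eta$ is a natural self-map of $Y$, so it is naturally homotopic to the identity by Convention \ref{yoneda}.

The last term of the display maps to $U_\Q(Y)\times_{U_\A(Y)}\widehat U(Y)\simeq U(Y)$, and the composite from $T(Y)$ is $u$. Hence $u$ is $r$ followed by a natural map $Y\to U(Y)$. Since $U(*)$ is contractible, that map is the Hurewicz map.
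\end{proof}

\section{Completeness of the integral algebraic Hopf invariants}

\begin{proof}[Proof of Theorem \ref{main}]
Both $[X,Y]_*$ and $\MC(X,Y)$ are partitioned according to the homomorphism $\rho:\Gamma\to\pi_1(Y)$, and $mc_\infty$ respects the partitions. So we fix $\rho$.

For a space $Z$ with an action of $\Gamma$ and a point $z$, not necessarily fixed, let $B(Z,z)$ be the fibre over $z$ of evaluation at $\tilde x_0$,
\[
\Map_{\Fun(B\Gamma,\cS)}(\tilde X,Z)\to Z.
\]
The group $\Gamma$ acts freely on $\tilde X$. So if $Z$ is a Kan complex with a strict action, then $\pi_0B(Z,z)$ is the set of strictly equivariant maps sending $\tilde x_0$ to $z$, modulo equivariant homotopies that are constant on $\tilde x_0$.

By covering theory, $\pi_0B(\tilde Y,\tilde y_0)$ is the set of based homotopy classes of maps $X\to Y$ inducing $\rho$. By Propositions \ref{compare} and \ref{universal}, we have $\MC_\rho(X,Y)=\pi_0B(T(\tilde Y),\eta\tilde y_0)$, and $mc_\infty$ is induced by $\eta$.

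The action on $\tilde Y$ is a functor from $B\Gamma$ to unbased nilpotent spaces. Restricting Theorem \ref{points} along this functor makes $r:T(\tilde Y)\to\tilde Y$ a left inverse of $\eta$ in $\Fun(B\Gamma,\cS)$. Thus $B(\tilde Y,\tilde y_0)$ is a retract of $B(T(\tilde Y),\eta\tilde y_0)$, and $mc_\infty$ is injective on homotopy classes.

If the higher homotopy groups of $Y$ are rational vector spaces, then the completion of $\tilde Y$ is contractible. In that case $r$ and $\eta$ are equivalences, so $mc_\infty$ is bijective.
\end{proof}

The proof also describes the moduli space. For spheres it gives an integral counterpart of the theorem of Sinha and Walter.

\begin{corollary}
Let $Y$ be simply-connected and $n\geq2$. Then $\MC(S^n,Y)\cong\pi_n(Y)\oplus\pi_{n+1}(\widehat Y)$, and $mc_\infty$ is the inclusion of the first summand.
\end{corollary}

\begin{proof}
The moduli space is $\pi_nT(Y)$. The map $r$ has fibre $\Omega\widehat Y$ and section $\eta$.
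\end{proof}

\begin{remark}
There is also a version for free homotopy classes. One drops the conditions at $\tilde x_0$ and divides by $\pi_1(Y)$, which acts by deck transformations and by conjugating $\rho$. The proof above, without passing to fibres, gives a $\pi_1(Y)$-equivariant injection. It remains injective on orbits.
\end{remark}

\section{Application: integral homotopy types}

\begin{proof}[Proof of Corollary \ref{mandell}]
By adjunction, $\Map_{\cCAlg}(C(X),C(Y))\simeq\Map(X,T(Y))$. So (1) follows from $r\eta\simeq id$.

Let $\phi$ be a coalgebra map with adjoint $\phi':X\to T(Y)$, and put $f=r\phi'$. The map underlying $\phi$ in $\cD$ is adjoint to $u\phi':X\to\Omega^\infty C(Y)$. By Theorem \ref{sharp}, this is $f$ followed by the Hurewicz map, which is adjoint to $C(f)$. This proves (2).

If $\phi$ is an equivalence, then $f$ is an integral homology equivalence. A homology equivalence between nilpotent spaces is a weak equivalence \cite{Dr}, which proves (3).
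\end{proof}

For the last proof we recall the following from \cite[Sections 2 and 4--6]{RWZ}. A connected simplicial cocommutative coalgebra $D$ has a functorial fundamental bialgebra $\pi(D)=H_0(\Omega N_*D)$. It also has a functorial universal cover $\tilde D$. This is a simplicial cocommutative coalgebra with $\tilde D_m=D_m\otimes\pi(D)$, on which the group-like elements of $\pi(D)$ act by coalgebra maps. For $D=\Z X$ these constructions give $\Z[\pi_1X]$ and $\Z\tilde X$. An $\Omega$-quasi-isomorphism of flat coalgebras induces an isomorphism of fundamental bialgebras and a quasi-isomorphism of universal covers.

\begin{proof}[Proof of Corollary \ref{rwz}]
The zig-zag identifies all the fundamental bialgebras in it with $\Z[\pi]$, where $\pi\cong\pi_1(X)\cong\pi_1(Y)$. Passing to universal covers gives a zig-zag of $\pi$-equivariant quasi-isomorphisms of flat simplicial coalgebras between $\Z\tilde X$ and $\Z\tilde Y$.

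The inclusion of flat abelian groups into $\cD$ is symmetric monoidal. So a flat simplicial cocommutative coalgebra is a simplicial object of $\cCAlg$. Its colimit is computed in $\cD$, and for $\Z\tilde X$ this colimit is $C(\tilde X)$. We therefore obtain an equivalence $\phi:C(\tilde X)\to C(\tilde Y)$ in $\Fun(B\pi,\cCAlg)$.

Since $r$ is natural, $r\phi':\tilde X\to\tilde Y$ is a map in $\Fun(B\pi,\cS)$. It is an equivalence by the proof of Corollary \ref{mandell}. Taking homotopy orbits gives $X\simeq Y$.
\end{proof}

\end{document}
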